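\documentclass[12pt]{amsart}

\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{notation}[theorem]{Notation}

\def\<{\langle}
\def\>{\rangle}
\def\CC{{\mathbb C}}
\def\NN{{\mathbb N}}
\def\VV{{\mathbb V}}
\def\kk{\Bbbk}
\DeclareMathOperator{\depth}{depth}

\numberwithin{equation}{section}

\begin{document}

\title{Splitting monomial quotients into face rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof, over any field, of the Cohen--Macaulay criterion of
Berkesch and Matusevich for monomial ideals. Over the subring generated by
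high powers of the variables, a monomial quotient is a direct sum of the
face rings of its exponent complexes. The criterion follows by testing one
system of parameters on each summand.
\end{abstract}
\maketitle

\parskip=1ex
\parindent0pt

\section{Introduction}
\label{sec:intro}

A squarefree monomial ideal is encoded by a simplicial complex, and
Reisner's theorem \cite{reisner} reads the Cohen--Macaulay property of the
ideal from the topology of that complex. For an arbitrary monomial ideal
$I \subseteq S = \kk[x_1,\dots,x_n]$, this role is played by a finite
family of complexes. The \emph{distraction} of $I$ cuts out a union of
translated coordinate subspaces, and the \emph{exponent complexes} of $I$
record the shape of this union near each of its points
(see Definition~\ref{def:exponent}). Berkesch and Matusevich proved that a
$d$-dimensional quotient $S/I$ is Cohen--Macaulay exactly when every
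exponent complex is Cohen--Macaulay of dimension $d-1$
\cite[Theorem~3.12]{BM}.

Their proof compares the local cohomology of $S/I$ with the holonomic ranks
of a family of differential systems, by means of the Euler--Koszul homology
of \cite{MMW,DMM}. Miller \cite{miller} gave a commutative proof. It
computes local cohomology one multidegree at a time by Takayama's formula
\cite{takayama}, identifies the complexes in that formula with links in
exponent complexes, and applies Reisner's theorem. For unmixed ideals, Minh
and Trung \cite[Theorem~1.6]{MT} also argue through Takayama's formula and
links. The criterion can be deduced as well from an older depth formula of
Hochster, which is discussed in Remark~\ref{rem:hochster}.

In this article we obtain the criterion by dividing exponents by a large
integer~$N$. Section~\ref{sec:complexes} lists the nonfaces of the exponent
complexes. In Section~\ref{sec:splitting} we see that the same list
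describes the monomials of $I$ in each residue class modulo $N$. As a
result, $S/I$ is a direct sum of the face rings of its exponent complexes,
as a module over $\kk[x_1^N,\dots,x_n^N]$ (Proposition~\ref{prop:split}).
The criterion, Theorem~\ref{thm:main}, then reduces to the fact that a
sequence is regular on a direct sum exactly when it is regular on each
nonzero summand. No local cohomology, simplicial homology, or differential
operators are needed. We quote only textbook facts on dimension and systems
of parameters, and the ground field is arbitrary.

The device of sorting exponents by their residues is borrowed from positive
characteristic, where it computes Frobenius pushforwards. It is used for
face rings in \cite[Proposition~2.2]{badilla}, and for arbitrary monomial
quotients, to prove finite $F$-representation type, in
\cite[Section~5.5]{alhazmy}. Our contribution is to recognize the exponent
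complexes in the summands and to draw the criterion from this.

\section{Distractions, exponent complexes, and face rings}
\label{sec:complexes}

We begin with the objects that appear in the criterion. Our variables $x_i$
are written $\partial_i$ in \cite{BM}, where the criterion is stated for
$\kk = \CC$.

\begin{convention}
\label{conv:I}
Throughout, $\kk$ is a field, $I$ is a proper monomial ideal of
$S = \kk[x_1,\dots,x_n]$, and $d = \dim(S/I)$. Write
$I = \< x^u \mid u \in U \>$ with $U \subseteq \NN^n$ finite. Fix a positive
integer $N$ larger than every coordinate of every $u \in U$, and set
\[
B = \{0,\dots,N-1\}^n, \qquad y_i = x_i^N, \qquad
T = \kk[y_1,\dots,y_n] \subseteq S.
\]
\end{convention}

\begin{definition}[{\cite[(2.1) and Definition~3.1]{BM}}]
\label{def:exponent}
The \emph{distraction} of $I$ is
\[
\tilde{I} = \big\< [\theta]_u \ \big| \ x^u \in I \big\>
\subseteq \CC[\theta_1,\dots,\theta_n],
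\quad \text{where} \quad
[\theta]_u = \prod_{i=1}^n \prod_{j=0}^{u_i-1} (\theta_i - j).
\]
Let $\VV(\tilde{I}) \subseteq \CC^n$ be its zero set, and let $\CC^\sigma$
be the span of the coordinate vectors indexed by
$\sigma \subseteq \{1,\dots,n\}$. For $b \in \CC^n$, put
\[
\Delta_b = \{ \sigma \subseteq \{1,\dots,n\} \mid
b + \CC^\sigma \subseteq \VV(\tilde{I}) \}.
\]
The \emph{exponent complexes} of $I$ are the $\Delta_b$ with
$b \in \VV(\tilde{I})$. They depend only on the exponents of the monomials
in $I$, and not on $\kk$.
\end{definition}

\begin{definition}
\label{def:face ring}
Write $y^\sigma = \prod_{i \in \sigma} y_i$. The \emph{face ring} of
$\Delta_b$ is
\[
\kk[\Delta_b] = T/J_b, \quad \text{where} \quad
J_b = \< y^\sigma \mid \sigma \notin \Delta_b \>.
\]
It is nonzero exactly when $\varnothing \in \Delta_b$, that is, when
$b \in \VV(\tilde{I})$, and its Krull dimension is then
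$\dim(\Delta_b)+1$. As in \cite[Definition~3.9]{BM}, an exponent complex is
called \emph{Cohen--Macaulay} (over $\kk$) if its face ring is.
\end{definition}

\begin{notation}
For $b \in \CC^n$ and $u \in \NN^n$, let
\[
\tau(b,u) = \big\{ i \ \big| \ b_i \in \{0,1,\dots,u_i-1\} \big\}.
\]
\end{notation}

\begin{lemma}
\label{lemma:nonfaces}
For every $b \in \CC^n$, we have $J_b = \< y^{\tau(b,u)} \mid u \in U \>$,
and $\Delta_b = \Delta_{b'}$ for some $b' \in B$.
\end{lemma}

\begin{proof}
If $x^u$ divides $x^v$, then $[\theta]_u$ divides $[\theta]_v$, so the
$[\theta]_u$ with $u \in U$ generate $\tilde{I}$. A product of polynomials
vanishes identically on the affine space $b + \CC^\sigma$ if and only if
one of its factors does, and $\theta_i - j$ does so if and only if
$i \notin \sigma$ and $b_i = j$. Hence $\sigma \notin \Delta_b$ if and only
if $\sigma \supseteq \tau(b,u)$ for some $u \in U$, which is the first
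claim.

Form $b'$ by replacing each coordinate of $b$ outside $\{0,\dots,N-1\}$ by
$N-1$. Since $u_i - 1 < N-1$, this changes none of the sets $\tau(b,u)$
with $u \in U$.
\end{proof}

\begin{example}
\label{ex:small}
Take $I = \< x_1^3x_2,\, x_1^2x_2^2 \> \subseteq \kk[x_1,x_2]$, as in
\cite[Example~3.4]{BM}, and $N = 4$. By Lemma~\ref{lemma:nonfaces}, the
ideals $J_b$ for $b \in B$ are as follows.
\[
\begin{array}{l|ccc}
 & b_1 = 0,1 & b_1 = 2 & b_1 = 3 \\ \hline
b_2 = 2,3 & \< y_1 \>    & T             & T \\
b_2 = 1   & \< y_1 \>    & \< y_1,y_2 \> & T \\
b_2 = 0   & \< y_1y_2 \> & \< y_2 \>     & \< y_2 \>
\end{array}
\]
Thus $I$ has four exponent complexes. Three have dimension $0$, while
$\Delta_{(2,1)} = \{\varnothing\}$ has dimension $-1$.
\end{example}

\section{Residue classes and the Cohen--Macaulay criterion}
\label{sec:splitting}

We now locate the face rings $\kk[\Delta_b]$ inside $S/I$ and deduce
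Theorem~\ref{thm:main}.

\begin{proposition}
\label{prop:split}
There is an isomorphism of $T$-modules
\begin{equation}
\label{eqn:split}
S/I \ \cong \ \bigoplus_{b \in B} \kk[\Delta_b].
\end{equation}
\end{proposition}

\begin{proof}
By division with remainder, each monomial of $S$ is uniquely of the form
$x^by^c$ with $b \in B$ and $c \in \NN^n$. Thus
$S = \bigoplus_{b \in B} x^b\, T$.

For $u \in U$, the generator $x^u$ divides $x^by^c$ if and only if
$u_i \leq b_i + Nc_i$ for all $i$. If $i \notin \tau(b,u)$, then
$u_i \leq b_i$, and the inequality is automatic. If $i \in \tau(b,u)$, then
$b_i < u_i < N$, and the inequality says that $c_i \geq 1$. So $x^u$
divides $x^by^c$ if and only if $y^{\tau(b,u)}$ divides $y^c$. As $I$ is
spanned by monomials, Lemma~\ref{lemma:nonfaces} gives
$I = \bigoplus_{b \in B} x^b J_b$, and (\ref{eqn:split}) follows.
\end{proof}

We use the usual characterization of graded Cohen--Macaulay rings: one
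homogeneous system of parameters, or equivalently every one, is a regular
sequence. Since a regular sequence of $r$ forms lowers dimension by $r$, it
can be stated as follows.

\begin{proposition}[{see \cite[Section~I.5]{stanley}}]
\label{prop:sop}
Let $R$ be a nonzero quotient of a polynomial ring over $\kk$ by a
homogeneous ideal, and let $f = f_1,\dots,f_r$ be forms of positive degree
with $\dim_\kk (R/fR) < \infty$. Then $f$ is a regular sequence on $R$ if
and only if $R$ is Cohen--Macaulay of dimension $r$.
\end{proposition}

\begin{theorem}[Berkesch--Matusevich]
\label{thm:main}
Let $I \subseteq S$ be a monomial ideal with $\dim(S/I) = d$. Then $S/I$ is
Cohen--Macaulay if and only if each of the finitely many exponent complexes
of $I$ has dimension $d-1$ and is Cohen--Macaulay over $\kk$.
\end{theorem}

\begin{proof}
The ring $S/I$ is a finite module over its subring $T/(I \cap T)$, which
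therefore has dimension $d$. Choose a homogeneous system of parameters
$f = f_1,\dots,f_d \in T$ for this subring. The $f_j$ are forms both in $y$
and in $x$. Modulo $f$, the ring $S/I$ is finite dimensional over $\kk$, and
hence so is every summand in (\ref{eqn:split}). Multiplication by $f_j$ and
reduction modulo $f_1,\dots,f_{j-1}$ are both carried out summand by
summand. Together with Proposition~\ref{prop:sop}, this gives
\begin{align*}
& S/I \text{ is Cohen--Macaulay} \\
& \quad \iff f \text{ is regular on } S/I \\
& \quad \iff f \text{ is regular on each nonzero } \kk[\Delta_b],\ b \in B \\
& \quad \iff \text{each nonzero } \kk[\Delta_b],\ b \in B,
  \text{ is Cohen--Macaulay of dimension } d.
\end{align*}
By Lemma~\ref{lemma:nonfaces}, the complexes in the last line are precisely
the exponent complexes of $I$.
\end{proof}

\begin{example}[Example~\ref{ex:small}, continued]
Here $d = 1$, and over $T = \kk[x_1^4,x_2^4]$ we have
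\[
S/I \ \cong \ (T/\< y_1y_2 \>)^{\oplus 2} \oplus (T/\< y_1 \>)^{\oplus 6}
\oplus (T/\< y_2 \>)^{\oplus 2} \oplus \kk.
\]
The parameter $y_1 + y_2$ is regular on all summands but the last. That
summand is spanned by $x_1^2x_2$, and it is the face ring of the one
exponent complex of the wrong dimension.
\end{example}

\begin{remark}
\label{rem:radical}
For $b \in \NN^n$, the set $\tau(b,u)$ is the support of
$x^u/\gcd(x^u,x^b)$. Hence $J_b$ is the ideal $\sqrt{I : x^b}$, written in
the variables $y$. In particular, the summand of (\ref{eqn:split}) with
$b = 0$ is a copy of $S/\sqrt{I}$. This accounts for the known fact that
Cohen--Macaulayness passes from $I$ to $\sqrt{I}$, which is proved by
polarization in \cite[Theorem~2.6]{HTT}. Ene and Okazaki \cite{EO} extend
the passage from $I$ to $\sqrt{I}$ to a functor on multigraded modules.
\end{remark}

\begin{remark}
\label{rem:hochster}
Since $S$ is finite over $T$, the module $S/I$ has the same depth over both
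rings \cite[Exercise~1.2.26]{BH}. The depth of a direct sum is the least
depth of a nonzero summand, so (\ref{eqn:split}),
Lemma~\ref{lemma:nonfaces}, and Remark~\ref{rem:radical} also yield
\[
\depth (S/I) \ = \ \min_{b \in \VV(\tilde{I})} \depth \kk[\Delta_b]
\ = \ \min_{x^b \notin I} \depth \big( S/\sqrt{I : x^b}\, \big).
\]
The equality of the outer terms is commonly attributed to Hochster
\cite[Theorem~7.1]{hochster}. We have not been able to consult his original
argument, and so cannot exclude that it uses a similar decomposition. The
comparison in the Introduction is with the proofs in \cite{BM,miller,MT}.
\end{remark}

\end{document}
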